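\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Two-Cycle Bound for\\ $3$-List-Coloring Graphs of Girth at least Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen showed that planar graphs of girth at least five are $3$-choosable. Postle showed that on a surface of genus $g$, the minimal graphs of girth at least five that are not $3$-choosable have $O(g)$ vertices. He deduced this from his main theorem: a plane graph of girth at least five that is critical for extending a $3$-list-coloring of two facial cycles $C_1,C_2$ has at most $177(|V(C_1)|+|V(C_2)|)$ vertices. His proof rests on two coloring theorems of Thomassen, one of which has a long proof.

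We give a short proof of Postle's theorem, with $38$ in place of $177$. It is a single induction that ends with Euler's formula. It assumes no coloring theorem, and it reproves the planar case along the way.
\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. Forests have infinite girth.

\begin{definition}
A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors, possibly empty. An \emph{$L$-coloring} is a proper coloring in which each $v$ receives a color from $L(v)$. For $f:V(G)\to\mathbb Z$, the graph $G$ is \emph{$f$-choosable} if it has an $L$-coloring whenever $|L(v)|\ge f(v)$ for all $v$. In a \emph{$3$-list-assignment} every list has at least three colors.
\end{definition}

Thomassen~\cite{ThomList,ThomShort} established that planar graphs of girth at least five are $3$-choosable. On other surfaces one tries to bound the size of the minimal graphs of girth at least five that cannot be colored. For ordinary $3$-coloring, Thomassen~\cite{ThomSurf} found a bound depending only on the surface, and Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} made it linear in the genus. Such bounds come from precoloring problems in the plane.

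\begin{definition}
Let $S$ be a subgraph of $G$. Then $G$ is \emph{$S$-critical} with respect to $L$ if, for each proper subgraph $G'$ of $G$ containing $S$, some $L$-coloring of $S$ extends to $G'$ but not to $G$.
\end{definition}

For plane graphs of girth at least five with lists of size three, Dvo\v{r}\'ak and Kawarabayashi~\cite{DK} obtained $|V(G)|\le\frac{37}{3}|V(S)|$ when $S$ is one facial cycle. The main theorem of Postle~\cite[Theorem 1.8]{Postle} treats two cycles. It is the following statement with the constant $177$.

\begin{theorem}\label{Main}
Let $C_1,C_2$ be distinct facial cycles of a plane graph $G$ of girth at least five. If $G$ is $(C_1\cup C_2)$-critical with respect to a $3$-list-assignment, then
\[|V(G)|\le 38\,(|V(C_1)|+|V(C_2)|).\]
\end{theorem}

We also prove the version for arbitrary precolored subgraphs, which appears in~\cite[Theorem 3.10]{Postle} with the constant $393$. When $S$ is null, it is Thomassen's planar theorem.

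\begin{theorem}\label{General}
Let $G$ be a plane graph of girth at least five, and let $S$ be a subgraph with at most two components. If $G$ is $S$-critical with respect to a $3$-list-assignment, then $|V(G)|\le 75|V(S)|$.
\end{theorem}

Theorem~\ref{Main} is the input needed by the theory of strongly hyperbolic families of Postle and Thomas~\cite{PT}. For example, it follows that a minimal non-$3$-choosable graph of girth at least five and Euler genus $g$ has $O(g)$ vertices. Those deductions are unchanged, and we refer to~\cite{Postle,PT} for them.

\subsection{Outline of Proof}

The proof in~\cite{Postle} has two halves. One finds unavoidable configurations near the precolored cycles, and the other reduces them in an induction on a potential function. The first half uses Thomassen's precoloring theorem~\cite{ThomShort} and a list version of his theorem on graphs with lists of size two on two faces~\cite[Theorem 5.1]{ThomSurf}. Thomassen's proof of the latter takes eleven pages. Dvo\v{r}\'ak and Hu~\cite{DH}, who extended Postle's theorem to set colorings, give a simplified and fully detailed proof of a stronger list version in seventeen.

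Our main point is that the first half can be replaced by a count. We delete the precolored vertices and bound the potential of what remains from below. Shortening one list on either of the two special faces raises the potential by a fixed amount. Hence a counterexample of largest potential is within a constant of satisfying the bound. Euler's formula then forces more than two fifths of the vertices along these faces to have lists of size two, and a few reductions show that this is impossible. The distance between the two faces plays no role.

Several ingredients come from earlier work. Our potential is Postle's, rescaled and without his term for components. In his notation we take $\epsilon=1/37$ and $\alpha=21/37$; he has $\alpha<2/5$, whereas the count needs $\alpha\ge1/2$. We also take from~\cite{Postle} the idea that saving one color gains potential, and the use of near-counterexamples to delete a path of three vertices with lists of size two. The configurations in Section~\ref{RunSection} are relatives of those in~\cite{ThomSurf,Postle}. Condition (O2) below is the absence of deletable subgraphs, as in~\cite{PostleAlg}. The general method is that of Kostochka and Yancey~\cite{KY}, which Bradshaw, Choi, Kostochka and Xu~\cite{BCKX} have used with varying list sizes.

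\subsection{Outline of Paper}

Section~\ref{Obstacles} introduces the objects of the induction. Section~\ref{Linear} states the bound on their potential (Theorem~\ref{Potential}) and derives Theorems~\ref{Main} and~\ref{General}. Section~\ref{Proof} proves the bound.

\section{Obstacles}\label{Obstacles}

Fix two points $o_1,o_2$ of the plane, and let $H$ be a plane graph avoiding them. A face of $H$ is \emph{marked} if it contains $o_1$ or $o_2$. A vertex is \emph{exposed} in $H$ if it is incident with a marked face; it is then exposed in every subgraph containing it. A set $Z\subseteq V(H)$ is \emph{accessible} if each component of $H[Z]$ contains a vertex exposed in $H$. In that case every neighbor of $Z$ in $H-Z$ is exposed in $H-Z$, because it can be reached from $o_1$ or $o_2$ along the deleted part.

Given $f:V(H)\to\mathbb Z$, we always equip $H-Z$ with the function
\[f_Z(v)=f(v)-|N(v)\cap Z|.\]
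The \emph{excess} of $v$ is $x(v)=\deg(v)-f(v)$. It is the same in $H-Z$ as in $H$. We write $x(Z)=\sum_{v\in Z}x(v)$ and $Z+v=Z\cup\{v\}$, and we identify induced subgraphs with their vertex sets.

\begin{definition}
An \emph{obstacle} is a non-null plane graph $H$ of girth at least five, avoiding $o_1$ and $o_2$, with a function $f:V(H)\to\mathbb Z$ such that
\begin{itemize}
\item[(O1)] $f\le 3$, and every vertex $v$ with $f(v)\le2$ is exposed, and
\item[(O2)] $H-Z$ is not $f_Z$-choosable for any $Z\subsetneq V(H)$, including $Z=\emptyset$.
\end{itemize}
\end{definition}

\begin{lemma}\label{Hereditary}
Let $H$ be an obstacle. Then $x(v)\ge0$ for all $v$. Each component of $H$ is an obstacle, and so is $H-Z$ for each accessible $Z\subsetneq V(H)$.
\end{lemma}
\begin{proof}
For the first statement, apply (O2) with $Z=V(H)\setminus\{v\}$. Condition (O2) survives the deletion of any proper subset of the vertices. Condition (O1) clearly passes to components, and it passes to $H-Z$ because the neighbors of $Z$ become exposed.
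\end{proof}

We use Euler's formula in the following form.

\begin{lemma}\label{Euler}
A plane graph of girth at least five with $n\ge1$ vertices and $e$ edges satisfies $3e\le5n-5$. If it has two distinct faces of total length $\ell$, then $3e\le 5n-\ell$.
\end{lemma}
\begin{proof}
A forest has one face and $e\le n-1$. Otherwise there are at least two faces, each of length at least five. Their number is at least $e-n+2$, so $2e\ge\ell+5(e-n)$.
\end{proof}

\section{Linear Bound for Two Cycles}\label{Linear}

\subsection{The Potential}

\begin{definition}
Let $H$ have $n$ vertices and $e$ edges, let $f:V(H)\to\mathbb Z$, and put $q=\sum_v(3-f(v))$. The \emph{potential} of $(H,f)$ is
\begin{equation}\label{DefQ}
d(H)=37e-62n+30q.
\end{equation}
\end{definition}

Since $x(H)=2e-3n+q$, we also have
\begin{equation}\label{DefX}
d(H)=28n-23e+30x(H).
\end{equation}

\begin{theorem}\label{Potential}
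Every obstacle has potential at least $25$.
\end{theorem}

Equality holds for a $5$-cycle with $f\equiv2$.

\subsection{Deriving the Main Theorem}

\begin{proof}[Proof of Theorems~\ref{Main} and~\ref{General}]
In Theorem~\ref{Main}, put $S=C_1\cup C_2$. In both cases let $H=G-V(S)$, which we may assume is non-null, and let $f(v)=3-|N_G(v)\cap V(S)|$. Place $o_1,o_2$ off $H$ so that each component of $S$ contains one of them. Then (O1) holds.

Let $Z\subsetneq V(H)$. By criticality, some coloring of $G[V(S)\cup Z]$ from the given lists does not extend to $G$. It leaves at least $f_Z(v)$ colors available at each vertex $v$ of $H-Z$. So (O2) holds, and $H$ is an obstacle.

Here $q$ is the number of edges between $H$ and $S$, so $e+q\le|E(G)|-|E(S)|$. Theorem~\ref{Potential} gives $25\le37(e+q)-62n$, that is,
\begin{equation}\label{Size}
n+75\le 37\bigl(3(e+q)-5n\bigr).
\end{equation}
For Theorem~\ref{Main}, let $\ell=|V(C_1)|+|V(C_2)|$. As $|V(S)|\le|E(S)|\le\ell$, Lemma~\ref{Euler} applied to $G$ yields
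\[3(e+q)\le5(n+|V(S)|)-\ell-3|V(S)|\le5n+\ell.\]
Thus $n\le37\ell$ by~\eqref{Size}, and $|V(G)|\le38\ell$.

For Theorem~\ref{General}, we have $|E(S)|\ge|V(S)|-2$, so Lemma~\ref{Euler} yields $3(e+q)\le5n+2|V(S)|+1$. Thus $n\le74|V(S)|$ by~\eqref{Size}.
\end{proof}

\section{Proof of Theorem~\ref{Potential}}\label{Proof}

Suppose that some obstacle has potential at most $24$. Choose such an obstacle $H_0$ with the least number $n_0$ of vertices and, subject to that, with the \emph{largest} potential. The potential is additive over components, so
\begin{equation}\label{Ind}
\begin{gathered}
\text{an obstacle with fewer than $n_0$ vertices has $d\ge25$, and}\\
\text{a disconnected obstacle with at most $n_0$ vertices has $d\ge50$.}
\end{gathered}
\end{equation}

Our first claim applies this to both sides of a cut. Let $\partial_J(A)$ denote the number of edges of $J$ with exactly one end in $A$.

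\begin{claim}\label{Split}
Let $(J,h)$ be an obstacle with at most $n_0$ vertices, let $M$ assign lists of size at most three, and let $A\subseteq V(J)$ be minimal such that $J[A]$ is not $M$-colorable. Suppose that $|A|<n_0$, that each $v\in A$ with $|M(v)|\le2$ is exposed in $J[A]$, and that $s=\sum_{v\in A}(|M(v)|-h(v))$ is at least $-1$. Then $A$ is accessible in $J$, and
\[d(J)\ge25+d(J-A)+7\partial_J(A)+30s.\]
\end{claim}
\begin{proof}
Let $J'$ be $J[A]$ with the function $v\mapsto|M(v)|$. Each proper subset of $A$ has an $M$-coloring, and that coloring does not extend to $A$. So $J'$ is an obstacle, and $d(J')\ge25$. Its total excess is $x(A)-\partial_J(A)-s$, where $x$ is the excess in $J$. Hence~\eqref{DefX} gives
\[d(J)=d(J')+d(J-A)-23\partial_J(A)+30(\partial_J(A)+s),\]
and the inequality follows.

By Lemma~\ref{Euler}, the parameters of $J'$ satisfy $37e-62n\le-62$. So $q\ge3$ by~\eqref{DefQ}, and $\sum_{v\in A}(3-h(v))=q+s>0$. By (O1), $A$ contains a vertex exposed in $J$. As $J[A]$ is connected by minimality, $A$ is accessible.
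\end{proof}

\subsection{Properties of Light Obstacles}

Call an obstacle \emph{light} if it has at most $n_0$ vertices and potential at most $25$. In this subsection and the next, $(H,f)$ is any light obstacle. It is connected by~\eqref{Ind}, and it has at least two vertices by~\eqref{DefX}. Fix lists $L$ with $|L(v)|=\max\{f(v),0\}$ such that $H$ is not $L$-colorable.

\begin{claim}\label{Flexible}
If $B\subsetneq V(H)$ and $v$ is exposed in $H[B]$, then $H[B]$ has two $L$-colorings that differ at $v$.
\end{claim}
\begin{proof}
Otherwise, deleting at most one color from $L(v)$ leaves lists $M$ from which $H[B]$ cannot be colored. Apply Claim~\ref{Split} to $H$ and a minimal non-$M$-colorable set $A\subseteq B$. Since $A$ is accessible, $d(H-A)\ge25$. So $d(H)\ge25+25+7-30=27$, a contradiction.
\end{proof}

Taking $B=\{v\}$ shows that $f(v)=|L(v)|\in\{2,3\}$ for all $v$. In particular, $H$ has minimum degree at least two. Also \emph{no exposed vertex is a cutvertex}. Indeed, each side of an exposed cutvertex $v$ would permit two of the at most three colors of $v$, so colorings of the two sides could be combined.

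Call $v$ \emph{short} if $f(v)=2$, \emph{full} if $f(v)=3$, and \emph{low} if $x(v)=0$. A \emph{run} is a component of the subgraph induced by the short vertices. Short vertices are exposed, so a set is accessible whenever each of its components contains one.

Define the \emph{cost} of $Z\subseteq V(H)$ to be $\sigma(Z)=d(H-Z)-d(H)$. A vertex $v\notin Z$ with $j$ neighbors in $Z$ has degree $f(v)+x(v)-j$ in $H-Z$. So~\eqref{DefX} gives the rule by which we compute costs:
\begin{equation}\label{Cost}
\sigma(Z+v)-\sigma(Z)=
\begin{cases}
18-23j-7x(v)&\text{if $v$ is short,}\\
41-23j-7x(v)&\text{if $v$ is full.}
\end{cases}
\end{equation}

\begin{definition}
A set $Z$ \emph{spares} a vertex $y\notin Z$ if there are lists $M(v)\subseteq L(v)$ from which $H-Z$ cannot be colored, such that $|M(v)|\ge f_Z(v)$ for all $v$ and $|M(y)|>f_Z(y)$.
\end{definition}

We always obtain $M$ by coloring some vertices of $Z$ and deleting their colors from the lists of their neighbors. It then suffices to check that every $M$-coloring of $H-Z$ would extend to $H$, and that $y$ loses fewer colors than it has neighbors in $Z$.

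\begin{claim}\label{Spare}
If an accessible set $Z$ spares a vertex, then $d(H-Z)\ge50$. If moreover $H-Z$ is connected, then $d(H-Z)\ge55$.
\end{claim}
\begin{proof}
Note that $Z\neq\emptyset$. Apply Claim~\ref{Split} to $J=H-Z$, the lists $M$, and a minimal non-$M$-colorable set $A$. If $A=V(J)$, then $s\ge1$ and $d(J)\ge55$. Otherwise $s\ge0$ and $d(J-A)\ge25$, so $d(J)\ge50+7\partial_J(A)$.
\end{proof}

\begin{claim}\label{TwoEdges}
Suppose that exactly two edges $wv$ and $by$ leave a set $W$, where $w,b\in W$ and $v\ne y$. If $w$ is short, $v$ is full, and $b$ is exposed in $H[W]$, then $W+v$ spares $y$, with lists $M$ obtained by coloring only $v$.
\end{claim}
\begin{proof}
Give $v$ a color outside $L(w)$. Whatever color $y$ receives, Claim~\ref{Flexible} provides a coloring of $H[W]$ that avoids it at $b$.
\end{proof}

\subsection{Low Vertices}

A low short vertex is exposed and has degree two. Hence both its neighbors are exposed, and neither is a cutvertex.

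\begin{claim}\label{LowNeighbor}
If a full vertex $v$ is adjacent to a low short vertex $w$, then $v$ is low.
\end{claim}
\begin{proof}
The set $Z=\{v,w\}$ spares a vertex by Claim~\ref{TwoEdges}. The graph $H-Z$ is connected, since $w$ is a leaf of the connected graph $H-v$. As $\sigma(Z)=36-7x(v)$, Claim~\ref{Spare} gives $55\le25+36-7x(v)$. So $x(v)=0$.
\end{proof}

\begin{claim}\label{LowRun}
No run is a path of low vertices.
\end{claim}
\begin{proof}
Suppose $P$ is such a run. The two edges leaving $P$ end in full vertices $v,v'$, which are low by Claim~\ref{LowNeighbor} and so have degree three. As $v$ is not a cutvertex, $v\ne v'$ and $J=H-(P+v)$ is connected. Also $\sigma(P+v)\le36$, so $d(J)\le61$.

By Claim~\ref{TwoEdges}, $P+v$ spares $v'$. Take the lists $M$ given there and a minimal non-$M$-colorable set $A\subseteq V(J)$. Since $v'$ is low, $|M(v')|>\deg_J(v')$, and therefore $v'$ lies in $R=J-A$. By Claim~\ref{Split}, $R$ is an obstacle and
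\[61\ge25+d(R)+7\partial_J(A).\]
As $d(R)\ge25$, we get $\partial_J(A)=1$ and $d(R)\le29$. In particular $R$ is connected, by~\eqref{Ind}. Let $by$ be the edge with $b\in A$ and $y\in R$.

Only the two neighbors of $v$ in $J$ can have lost a color in $M$, and they are exposed in $J$. So $A$ contains both of them, or else Claim~\ref{Flexible} would give an $M$-coloring of $A$. Hence exactly two edges leave $W=V(H)\setminus V(R)$, namely the edge from $P$ to $v'$ and the edge $by$. We have $y\ne v'$, since $v'$ has degree three and is not a cutvertex. The set $R$ is connected and contains the exposed vertex $v'$, so it is accessible, and $b$ is exposed in $H[W]$.

Now $W+v'$ spares $y$ by Claim~\ref{TwoEdges}. This set is connected and contains $P$, so it is accessible. But $d(H-(W+v'))=d(R)+18\le47$, contrary to Claim~\ref{Spare}.
\end{proof}

\subsection{Runs}\label{RunSection}

From now on $H=H_0$, so $d(H)\le24$. By~\eqref{Ind} and Claim~\ref{Spare}, every nonempty accessible set $Z\subsetneq V(H)$ satisfies $\sigma(Z)\ge1$, and
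\begin{align}
\sigma(Z)&\ge26\quad\text{if $H-Z$ is disconnected or $Z$ spares a vertex,}\label{S26}\\
\sigma(Z)&\ge31\quad\text{if $H-Z$ is connected and $Z$ spares a vertex.}\label{S31}
\end{align}

The vertex set $Z$ of a cycle of short vertices would have $\sigma(Z)\le-5|Z|\le-25$. Then $d(H-Z)<0$, which is impossible whether or not $H-Z$ is null. So every run $P$ is a tree, and in particular $P\ne H$. A tree of low short vertices is a path, so $x(P)\ge1$ by Claim~\ref{LowRun}. Therefore
\begin{equation}\label{Run}
1\le\sigma(P)=23-5|P|-7x(P)\le16-5|P|,
\end{equation}
and runs have at most three vertices.

We use the next observation twice. \emph{Two nonadjacent neighbors of a full vertex $v$ can be colored so that together they remove at most one color from $L(v)$.} Indeed, either one of them has a color outside $L(v)$, or their lists intersect.

\begin{claim}\label{OneShort}
No full vertex has two short neighbors.
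\end{claim}
\begin{proof}
Suppose $v$ does. By the girth condition, the two neighbors lie in different runs $P,P'$. Color them as in the observation, and extend greedily over the trees $P$ and $P'$. Then $P\cup P'$ spares $v$. Its cost is at most $22$ by~\eqref{Run}, contrary to~\eqref{S26}.
\end{proof}

\begin{claim}\label{NoThree}
Every run has at most two vertices.
\end{claim}
\begin{proof}
Suppose a run $P$ is a path on three vertices. By~\eqref{Run}, $x(P)=1$ and $\sigma(P)=1$. Hence $H-P$ is light, and exactly three edges leave $P$. By the girth condition, their other ends are three distinct full vertices $u,y,y'$ spanning at most one edge. Some end of $P$ is low, so we may assume that $u$ is adjacent to a low end. Then $u$ is low by Claim~\ref{LowNeighbor}.

The vertices $u,y,y'$ are short in $H-P$. By Claim~\ref{OneShort}, the run of $H-P$ containing $u$ lies within $\{u,y,y'\}$. Claim~\ref{LowRun}, applied to $H-P$, now lets us assume that $uy$ is an edge and $x(y)\ge1$.

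Let $Z=P\cup\{u,y,y'\}$, and let $t\notin Z$ be the third neighbor of $u$. Give each of $y,y'$ a color outside the list of its neighbor in $P$. Any compatible coloring of $H-Z$ extends greedily, first to $u$ and then along $P$. So $Z$ spares $t$. Adding $u,y',y$ to $P$ in this order shows that $\sigma(Z)\le1+18+18-12=25$, contrary to~\eqref{S26}.
\end{proof}

The graph $H$ is connected, has minimum degree at least two, and has no exposed cutvertex. So each marked face is bounded by a cycle.

\begin{claim}\label{Gap}
Let $w,u,u',w'$ be consecutive vertices on a marked face, with $w,w'$ short and $u,u'$ full. Then the runs $P\ni w$ and $P'\ni w'$ are single vertices.
\end{claim}
\begin{proof}
Suppose not. By the girth condition and Claim~\ref{NoThree}, $P\ne P'$. Thus $\sigma(P\cup P')\le17$ by~\eqref{Run}. Let $Z=P\cup P'\cup\{u,u'\}$. By Claim~\ref{OneShort}, each of $u,u'$ has exactly two neighbors in $Z$. So each has a neighbor outside $Z$, and
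\[\sigma(Z)\le30-7x(u)-7x(u').\]

Assume first that $H-Z$ is disconnected. By~\eqref{S26}, $u$ and $u'$ are low and $H-(P\cup P')$ is connected. So $H-Z$ has exactly two components: $K$, containing the third neighbor of $u$, and $K'$, containing the third neighbor of $u'$. If $K$ had a neighbor in $P'$ and $K'$ had one in $P$, there would be disjoint paths from $u$ to $w'$ and from $u'$ to $w$. This is impossible, as $w,u,u',w'$ lie on a face in this order.

By symmetry, assume that $K$ has no neighbor in $P'$. Then $K$ is a component of the obstacle $H-(P+u)$, and so has potential at least $25$. Hence $Y=P\cup K\cup\{u\}$ satisfies
\[\sigma(Y)\le\sigma(P+u)-25\le11+18-25=4.\]
Give $u'$ a color outside $L(w')$. Its only neighbor in $Y$ is the exposed vertex $u$, so this extends to $Y$ by Claim~\ref{Flexible}. Thus $Y+u'$ spares $w'$ at cost at most $22$, contrary to~\eqref{S26}.

So $H-Z$ is connected. By symmetry, assume $x(u)\ge x(u')$. Color $u$ and $w'$ so that together they remove at most one color from $L(u')$, and extend greedily to $P$ and $P'$. If $x(u)\ge1$, then $Z'=Z\setminus\{u'\}$ spares $u'$, the graph $H-Z'$ is connected, and $\sigma(Z')\le17+11=28$. Otherwise $u'$ has degree three and can be colored last, so $Z$ spares the third neighbor of $u'$, and $\sigma(Z)\le30$. Both cases contradict~\eqref{S31}.
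\end{proof}

\subsection{The Final Count}

Traverse the cycle bounding a marked face. It contains a full vertex, since runs are trees. A maximal stretch of $k\ge1$ consecutive short vertices has $k\le2$ by Claim~\ref{NoThree}. It is followed by at least $k+1$ full vertices, by Claims~\ref{OneShort} and~\ref{Gap}. So at most two fifths of the vertices of the cycle are short.

Choose two distinct faces of $H$ that include the marked ones, and let $\ell\ge10$ be their total length. The parameter $q$ counts the short vertices, all of which lie on marked faces, so $q\le2\ell/5$. Also $n\ge6$, since $H$ has girth at least five and contains both a cycle and a vertex of degree at least three. By~\eqref{DefQ} and Lemma~\ref{Euler},
\[3d(H)\le37(5n-\ell)-186n+36\ell=-n-\ell\le-16.\]
Hence $d(H)\le-6$.

Now decrease $f$ by one at any exposed vertex. This preserves (O1) and (O2), so it gives an obstacle with $n_0$ vertices and potential $d(H)+30\le24$. That contradicts the maximality of $d(H_0)$ and proves Theorem~\ref{Potential}.\qed

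\end{document}
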